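# Past and future asymptotics of a delay-differential equation of motion for charged particles in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rohrlich has advocated a delay-differential (DD) equation as a runaway-free equation of motion for a classical charged particle. Parrott proved that it has no future runaways when the motion is along a line and the force is eventually zero, and left the three-dimensional case open.

We remove both restrictions. In any dimension, and for any force that is bounded on average, the self-force is eventually bounded by an exponentially weighted average of the past force and an exponentially decaying term. The constants do not depend on the initial data. In particular, the proper acceleration is bounded, tends to zero, or is integrable exactly when the force has the same property.

We also find the exact growth threshold for solutions that run away in the past. Either the estimate holds at all times, or the rapidity reaches at least $(1-o(1))T\log T$ within the last $T$ units of proper time. We construct a force-free solution that attains this rate.

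## 1 Introduction

An accelerated charge is acted on by its own field. The traditional description of this effect is the Lorentz–Dirac equation. Take the speed of light to be 1, and let $\langle\,,\rangle$ be the Minkowski product with signature $(+,-,\dots,-)$. For a particle of mass $m_0$ and charge $e_0$, the equation reads

$$m_0a=f+\tfrac23e_0^2\,[\,a'+\langle a,a\rangle u\,].$$

Here $u$ is the four-velocity, a prime denotes the derivative in proper time $\tau$, $a=u'$, and $f$ is the external four-force. The equation has "runaway" solutions, whose acceleration grows exponentially even when $f=0$.

Drawing on (Caldirola, 1956) and (Yaghjian, 1992), Rohrlich (1997, 1999) recommended in its place

$$m_1a(\tau)=f(\tau)+m_2\,[\,u(\tau-\tau_1)-\langle u(\tau-\tau_1),u(\tau)\rangle\, u(\tau)\,],$$

with positive constants $m_1,m_2,\tau_1$. He asserted that it has neither runaways nor preacceleration. A change of units (Parrott, 2002, Appendix 2) turns it into the *DD equation*

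$$ma(\tau)=f(\tau)+u(\tau-1)-\langle u(\tau-1),u(\tau)\rangle\,u(\tau),\tag{1}$$

where $m=m_1/(m_2\tau_1)$. Throughout, $m$ is an arbitrary positive number.

The absence of runaways for positive bare mass is often quoted as settled; see, for example, (Steane, 2014). However, the stability analysis of (Moniz and Sharp, 1977) concerns a linear, nonrelativistic approximation. So does the more detailed one of (Spohn, 2011).

For (1) itself, the strongest result we know is Theorem 5 of (Parrott, 2002). It says that if the motion is one-dimensional and the force eventually vanishes, then the acceleration tends to zero and the velocity converges. That paper and its sequel (Parrott, 2005) leave three questions open.

1. Are future runaways excluded in three dimensions, or for more general forces?
2. If the force has always been acting, what condition selects the solutions without preacceleration?
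3. Do the "special solutions" of Ryabov and Driver (Driver, 1968), defined by an exponential growth bound, provide such a condition?

Theorem 7 and Corollary 8 answer the first question. They apply in every dimension and give necessary and sufficient conditions on the force.

Theorem 9 shows that every solution below a certain growth threshold has its acceleration controlled by the past force alone. Theorem 14 shows that the threshold is exact, including its constant. Together with Proposition 10, these results address the other two questions.

The main difficulty is to obtain a bound that does not depend on the initial data. Parrott's contraction argument needs such a bound, and the contraction degenerates for large motions. A persistent force might therefore pump up oscillations whose period is close to the delay. We show that a large self-force itself produces strong damping, which no bounded force can overcome.

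## 2 The DD equation for motion in $n$ dimensions

Four-velocities lie in the hyperbolic space

$$H=\{u\in\mathbf R^{1+n}:\langle u,u\rangle=1,\ u^0>0\}.$$

Its distance is the relative rapidity, given by $\cosh\operatorname{dist}(p,u)=\langle p,u\rangle$. For $X$ orthogonal to $u$, put $|X|=\sqrt{-\langle X,X\rangle}$. Computing in the rest frame of $u$ gives

$$|\langle p,X\rangle|\le |X|\sinh\operatorname{dist}(p,u)\qquad(p\in H).\tag{2}$$

A *solution on an interval $I$* is a continuous map $u:I+[-1,0]\to H$ that is $C^1$ on $I$ and satisfies (1) there. The force $f$ is continuous and orthogonal to $u$. It is evaluated along the solution, so it may depend on position and velocity in any way.

Write $g=|f|$. For a Lorentz force, $g$ is the magnitude of the electric force in the instantaneous rest frame. We say that the force has *size at most $F$* if

$$\int_Jg\le F\quad\text{for every interval }J\subset I\text{ of length at most }1.$$

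We assume this in Lemmas 2, 4 and 5. No constant in our estimates depends on $n$.

Define

$$d(\tau)=\operatorname{dist}(u(\tau-1),u(\tau)),\qquad w=\sinh d,\qquad \omega(\tau)=\operatorname{diam}u([\tau-1,\tau]).$$

By (1), $w=|ma-f|$, so $w$ is the magnitude of the self-force. For an observer $p\in H$, define

$$r(\tau)=\operatorname{dist}(p,u(\tau)),\qquad R_p(\tau)=\max_{[\tau-1,\tau]}r,\qquad \psi=\log\cosh r.$$

Note that $\psi\le r\le\psi+\log2$.

**Lemma 1.** *For a solution on $[s,t]$,*

$$m\psi'(\tau)\le e^{\psi(\tau-1)-\psi(\tau)}-w(\tau)+g(\tau),\tag{3}$$

$$R_p(t)\le R_p(s)+\frac1m\int_s^tg.\tag{4}$$

**Proof.** Let $h=\langle p,u\rangle=\cosh r$. By (1) and (2),

$$mh'\le h(\tau-1)-h\cosh d+g\sinh r.$$

Dividing by $h$ gives (3).

For (4), fix $\varepsilon>0$. Suppose $r$ first reaches the increasing function $R_p(s)+\frac1m\int_s^\tau g+\varepsilon(1+\tau-s)$ at some $\tau>s$. Then $r(\tau)>0$ and $h(\tau-1)\le h(\tau)$, so $r'(\tau)\le g(\tau)/m$. This is impossible at a first contact. Now let $\varepsilon\to0$. ∎

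In particular, a solution cannot leave every compact set while $\int g$ stays finite.

Our measure of the size of the self-force is

$$\Lambda(\tau)=m\,d(\tau)+\int_{\tau-1}^\tau w .$$

It is modelled on the first integral of the compartmental delay equations of (Cooke and Yorke, 1973).

**Lemma 2.** *For a solution on $[s-1,t]$, almost everywhere on $[s,t]$,*

$$md'(\tau)\le w(\tau-1)-w(\tau)+g(\tau-1)+g(\tau).\tag{5}$$

*Moreover,*

$$\Lambda(t)\le\Lambda(s)+2F(t-s+1),\qquad m\,\omega(t)\le\Lambda(t)+F,\qquad \Lambda(t)\le2\int_{t-1}^tw+F.\tag{6}$$

**Proof.** Differentiating $\cosh d=\langle u(\tau),u(\tau-1)\rangle$ gives

$$w\,d'=\langle a(\tau),u(\tau-1)\rangle+\langle u(\tau),a(\tau-1)\rangle$$

where $d>0$. By (1) and (2), $m$ times the first term is at most $gw-w^2$. Likewise, $m$ times the second is at most $w\,(w(\tau-1)+g(\tau-1))$. This proves (5) where $d>0$.

The function $d$ is Lipschitz, so $d'=0$ almost everywhere on $\{d=0\}$. There (5) is trivial.

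Integrating (5) gives the first inequality in (6). The others follow from

$$md(t)\le m\omega(t)\le m\int_{t-1}^t|a|\le\int_{t-1}^tw+F.\qquad∎$$

We shall also use a forced, vector-valued version of Lemma 4 of (Parrott, 2002).

**Lemma 3.** *Let $y$ be a continuous function on $[t-1,t+1]$ with values in a Euclidean space. Suppose that on $[t,t+1]$*

$$my'=b(\tau)\,(y(\tau-1)-y(\tau))+\phi(\tau),$$

*with $b,\phi$ continuous and $0\le b\le U$. Let $\mu(\tau)$ and $\delta(\tau)$ be the largest norm and the diameter of $y([\tau-1,\tau])$. Then*

$$\mu(t+1)\le\mu(t)+\frac1m\int_t^{t+1}\|\phi\|,\qquad \delta(t+1)\le(1-e^{-U/m})\,\delta(t)+\frac2m\int_t^{t+1}\|\phi\|.$$

**Proof.** Put $B(\tau)=\frac1m\int_t^\tau b$. By variation of constants, $y(\tau)$ lies within $\frac1m\int_t^{t+1}\|\phi\|$ of

$$e^{-B(\tau)}y(t)+\int_t^\tau e^{B(s)-B(\tau)}B'(s)\,y(s-1)\,ds.$$

This is a convex combination of the values of $y$ on $[t-1,t]$. It gives weight at least $e^{-U/m}$ to the fixed point $y(t)$. Both claims follow. ∎

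## 3 Forward asymptotics for a force of finite size

### 3.1 A large self-force cannot persist

The first lemma bounds the self-force on an interval by the self-force one delay earlier. After the left end is trimmed slightly, no boundary value of $d$ appears.

**Lemma 4.** *Let $0<\eta\le\beta-\alpha\le2$. For a solution on $[\alpha,\beta+1]$,*

$$\int_{\alpha+1+\eta}^{\beta+1}w\le\int_\alpha^\beta w+m\log(1+2m/\eta)+4F.$$

**Proof.** Put $c=\log(1+2m/\eta)$ and

$$y(t)=c+\frac1m\int_t^{\alpha+1+\eta}w\qquad(\alpha+1\le t\le\alpha+1+\eta).$$

If $d>y$ throughout this interval, then $-my'>\sinh y$. It would follow that

$$\frac\eta m<\int_c^\infty\frac{dy}{\sinh y}=\log\Big(1+\frac\eta m\Big),$$

which is false. Hence $d(t)\le y(t)$ at some $t$ in the interval. Integrating (5) from that $t$ to $\beta+1$ gives

$$\int_t^{\beta+1}w\le my(t)+\int_\alpha^\beta w+4F.$$

Subtract $\int_t^{\alpha+1+\eta}w$ from both sides. ∎

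Next we show that if the self-force is large now, then *every* observer saw a much larger rapidity in the recent past.

**Lemma 5.** *There is a constant $C_0=C_0(m,F)$ with the following property. Let $N\ge2$ be an integer, and let $u$ be a solution on $[\tau-N-2,\tau]$ with*

$$\Lambda(\tau)\ge C_0N\log N.$$

*Then for each $p\in H$ there is a $\sigma\in[\tau-N-2,\tau-2]$ such that*

$$r(\sigma)\ge r(\tau)+N\log N-C_0N.$$

**Proof.** Call $t$ *marked* if $\psi(t-1)\ge\psi(t)+\log N$. The marked points form a closed set.

Start at $\tau$ and walk to the left. On meeting a marked point, possibly at once, jump one unit to the left and resume. Stop as soon as $N$ jumps have been made or the total distance walked equals 2.

Let $k$ be the number of jumps. The walk covers intervals $I_j=[\alpha_j,\beta_j]$ for $0\le j\le k$, some of which may be single points. They satisfy $\beta_0=\tau$ and $\beta_{j+1}=\alpha_j-1$. Put

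$$\sigma=\alpha_k\in[\tau-N-2,\tau-2],\qquad S=\sum_{j=0}^k\int_{I_j}w.$$

Each jump raises $\psi$ by at least $\log N$. In the interior of each $I_j$, inequality (3) gives $m\psi'\le N-w+g$. Therefore

$$\psi(\sigma)-\psi(\tau)\ge k\log N+\frac{S-2N-(N+2)F}{m}.\tag{7}$$

If $k=N$, this suffices, provided $C_0$ is large.

Suppose that $k<N$. Then the distance walked is 2, so $\tau=\sigma+k+2$. We show that $S$ is large. Define

$$l_j=\sigma+(k-j)(1+1/N),\qquad J_j=[l_j,\beta_j],$$

where $J_j$ is empty if $l_j>\beta_j$. Since $\beta_j=\sigma+(k-j)+\sum_{i\ge j}|I_i|$, each $J_j$ has length at most 2. Also $J_k=I_k$ and $J_0\supset[\tau-1,\tau]$.

For $j<k$ we claim that

$$\int_{J_j}w\le\int_{I_j}w+\int_{J_{j+1}}w+m\log(1+2mN)+4F.$$

If $l_j>\alpha_j$, this is clear because $J_j\subset I_j$. Otherwise, Lemma 4 with $[\alpha,\beta]=J_{j+1}$ and $\eta=1/N$ bounds the integral over $[l_j,\alpha_j]$, and the claim follows.

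Summing over $j$ and using the last inequality in (6), we obtain

$$\tfrac12(\Lambda(\tau)-F)\le\int_{\tau-1}^\tau w\le S+N\,[\,m\log(1+2mN)+4F\,].$$

If $C_0$ is large enough, the hypothesis on $\Lambda(\tau)$ now gives $S\ge mN\log N$. So (7) suffices in this case too. Passing from $\psi$ to $r$ costs at most $\log2$. ∎

**Proposition 6.** *There are a constant $D$ and a function $T_*(R)\ge1$, depending only on $m$ and $F$, with*

$$T_*(R)\sim R/\log R\qquad(R\to\infty)$$

*and the following property. Let $u$ be a solution on $[0,t_1]$ with force of size at most $F$, and suppose $R_p(0)\le R$ for some $p$. Then $\omega\le D$ on $[T_*(R),t_1]$.*

**Proof.** Put $\kappa_N=(N\log N-C_0N)/(N+2)$. Suppose that $\kappa_N>0$ and that $\Lambda\ge C_0N\log N$ on $[s,t]\subset[1,t_1]$.

Starting at $t$, apply Lemma 5 repeatedly until the point reached lies in $[s,s+N+2)$. Each step moves left by between $2$ and $N+2$, and raises $r$ by at least $\kappa_N(N+2)$. Using (4) at the final point, we get for every observer $p$

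$$\kappa_N\,(t-s-N-2)\le R_p(s)+(N+2)F/m.\tag{8}$$

Fix $N_1$ with $\kappa_{N_1}\ge1$, and let $\Lambda_1=C_0N_1\log N_1$. Apply (8) with the observer $u(s)$, for which $R_{u(s)}(s)\le\omega(s)\le(\Lambda(s)+F)/m$. This gives a constant $C_1=C_1(m,F)$ such that

$$\Lambda\ge\Lambda_1\text{ on }[s,t]\quad\Longrightarrow\quad t-s\le\Lambda(s)/m+C_1.\tag{9}$$

Thus an excursion above $\Lambda_1$ that starts at $\Lambda_1$ lasts at most $\Lambda_1/m+C_1$. By (6), once $\Lambda\le\Lambda_1$, we have at all later times

$$\Lambda\le\Lambda_2:=\Lambda_1+2F(\Lambda_1/m+C_1+1),\qquad \omega\le D:=(\Lambda_2+F)/m.$$

It remains to bound the first such time. Suppose that $\Lambda\ge\Lambda_1$ on $[1,T]$. By (9),

$$\Lambda(s)\ge m\,(T/\log T-C_1)\qquad\text{for }1\le s\le T-T/\log T.$$

For large $T$, this exceeds $C_0N\log N$ with $N=\lfloor T/\log^3T\rfloor$. For that choice, $\kappa_N\sim\log T$.

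Apply (8) on $[1,T-T/\log T]$ with the given observer, noting that $R_p(1)\le R+F/m$. We find

$$R\ge(1-o(1))\,T\log T,$$

where the $o(1)$ depends only on $m$ and $F$. Hence $T\le(1+o(1))R/\log R$. ∎

### 3.2 The self-force forgets the past

We can now prove our main estimate. In the language of control theory it is a fading-memory estimate; see (Chaillet et al., 2022).

**Theorem 7.** *For each $m>0$ and $F\ge0$ there are constants $C,\nu>0$ with the following property. Let $u$ be a solution on $[0,t_1]$, in any dimension, with force of size at most $F$. Suppose that some observer sees rapidity at most $R$ throughout $[-1,0]$. Then for $T_*(R)\le\tau\le t_1$,*

$$\omega(\tau)+|ma(\tau)-f(\tau)|\le C\,e^{-\nu(\tau-T_*(R))}+C\int_0^\tau e^{-\nu(\tau-s)}\,|f(s)|\,ds.\tag{10}$$

**Proof.** Let $U=\cosh(D+1)$. Choose an integer $N_0$ with $U^2(1-e^{-U/m})^{N_0}\le\frac12$. We claim that whenever $T_*(R)\le s\le t_1-N_0$,

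$$\omega(s+N_0)\le\tfrac12\,\omega(s)+C_2\int_s^{s+N_0}g,\qquad C_2=\max(D,2U^2)/m.\tag{11}$$

If the integral exceeds $m$, this follows from $\omega\le D$.

Otherwise, work in the rest frame of $u(s)$. By (4), $1\le u^0\le U$ on $[s-1,s+N_0]$. Let $\mathbf v=\mathbf u/u^0$ be the ordinary velocity. In this coordinate the metric of $H$ is

$$\frac{\|d\mathbf v\|^2}{1-\|\mathbf v\|^2}+\frac{(\mathbf v\cdot d\mathbf v)^2}{(1-\|\mathbf v\|^2)^2}.$$

So on the ball $u^0\le U$, hyperbolic distances are between $1$ and $U^2$ times the Euclidean distances of the velocities.

When (1) is rewritten in terms of $\mathbf v$, the term proportional to $u(\tau)$ cancels:

$$m\mathbf v'=\frac{u^0(\tau-1)}{u^0(\tau)}\,(\mathbf v(\tau-1)-\mathbf v(\tau))+\frac{\mathbf f-f^0\mathbf v}{u^0}.$$

The coefficient lies in $(0,U]$. The last term is the image of $f$ under the differential of $u\mapsto\mathbf v$, so its norm is at most $g$. Applying Lemma 3 $N_0$ times and converting back to hyperbolic distance proves (11).

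Now iterate (11) backward from $\tau$ until reaching $[T_*(R),T_*(R)+N_0)$, where $\omega\le D$. This gives the bound for $\omega$, with $\nu=(\log2)/N_0$. Finally, $|ma-f|=\sinh d\le\omega\cosh D$. ∎

**Corollary 8.** *Let $u$ be any solution on $[0,\infty)$, in any dimension.*

*(a) For $1\le q\le\infty$, we have $|a|\in L^q$ if and only if $|f|\in L^q$.*

*(b) We have $|a|\to0$ if and only if $|f|\to0$.*

*(c) If $|f|\in L^1$, then $u(\tau)$ converges as $\tau\to\infty$.*

*(d) If $f$ eventually vanishes, then $|a|\to0$ and $u$ converges exponentially fast, at a rate depending only on $m$.*

**Proof.** A force that lies in $L^q$ or tends to zero has finite size. So the "if" parts of (a) and (b) follow from (10), using Young's convolution inequality for (a).

For the converses, use $g\le m|a|+\sinh d$ and $d(\tau)\le\int_{\tau-1}^\tau|a|$ for $\tau\ge1$. Under either hypothesis $d$ is bounded, so $\sinh d$ is at most a constant times $d$.

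In (c), part (a) shows that the curve $u$ has finite length in the complete space $H$. For (d), apply Theorem 7 with $F=0$, starting after the force has stopped. ∎

## 4 Preacceleration and solutions runaway in the past

For a solution on $(-\infty,0]$ and a fixed observer $p$, let

$$\Theta(T)=\max_{-T\le\tau\le0}\operatorname{dist}(p,u(\tau)).$$

Changing $p$ changes $\Theta$ by a bounded amount.

**Theorem 9.** *Let $u$ be a solution on $(-\infty,0]$ with force of size at most $F$. Exactly one of the following holds.*

*(i) With $C$ and $\nu$ as in Theorem 7, for every $\tau\le0$,*

$$|ma(\tau)-f(\tau)|\le C\int_{-\infty}^\tau e^{-\nu(\tau-s)}\,|f(s)|\,ds.\tag{12}$$

*(ii)* $\displaystyle\liminf_{T\to\infty}\frac{\Theta(T)}{T\log T}\ge1.$

**Proof.** If (i) holds, then $w$ is bounded. Hence $\Theta(T)=O(T)$, and (ii) fails.

If (ii) fails, there are $\varepsilon\in(0,1)$ and $T_k\to\infty$ with

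$$\Theta(T_k+1)\le R_k:=(1-\varepsilon)T_k\log T_k.$$

Then $T_*(R_k)\sim(1-\varepsilon)T_k$. Apply Theorem 7 starting at time $-T_k$. For fixed $\tau$, the first term in (10) tends to zero as $k\to\infty$, which leaves (12). ∎

Call a solution *tame* if it satisfies (i). A tame solution does not accelerate before the force begins. If the force tends to zero in the past, so does its acceleration. If the force is integrable in the past, its velocity has a limit there.

Every other solution has a Lorentz factor that reaches $T^{(1-o(1))T}$ somewhere on $[-T,0]$.

In two natural settings we can count the tame solutions.

**Proposition 10.**

*(a) Let $f=\Phi(\tau,u)$, where $\Phi$ is continuous and orthogonal to $u$. Let $G$ be continuous and integrable on $(-\infty,0]$. Suppose that on each compact $K\subset H$, both $\Phi(\tau,\cdot)$ and its Lipschitz constant are bounded by $C_KG(\tau)$. Then each $u_-\in H$ is the limit at $-\infty$ of a solution on some half-line $(-\infty,\tau_0]$. This solution is tame, and it is unique on its interval of existence.*

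*(b) Let $n=1$, and write $u=(\cosh\theta,\sinh\theta)$, so that (1) becomes*

$$m\theta'=E(\tau)+\sinh(\theta(\tau-1)-\theta(\tau)).\tag{13}$$

*For each continuous $E$ of finite size on $(-\infty,0]$, there is exactly one tame solution, up to an additive constant.*

**Proof.** (a) Let $K$ be the closed unit ball about $u_-$. Choose $\tau_0$ with $C_K\int_{-\infty}^{\tau_0}G<m$. Solve forward from the constant history $u_-$ on $[-k-1,-k]$. By (4), the solution exists up to $\tau_0$ and satisfies

$$\operatorname{dist}(u(\tau),u_-)\le\frac{C_K}m\int_{-\infty}^\tau G.$$

By the Arzelà–Ascoli theorem, a subsequence converges as $k\to\infty$ to a solution with the same bound.

Let $u$ and $\tilde u$ be any two solutions tending to $u_-$. Both are tame by Theorem 9. By (12), $d$ and $\tilde d$ are integrable near $-\infty$. With $\Delta u=u(\tau)-u(\tau-1)$, equation (1) reads

$$mu'=u(\tau-1)-u(\tau)+\Phi(\tau,u)+\tfrac12\langle\Delta u,\Delta u\rangle u.$$

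Put $y=u-\tilde u$ and $Y(t)=\sup_{s\le t}\|y(s)\|$, using a fixed Euclidean norm. Near $-\infty$, the function $y$ satisfies the equation of Lemma 3 with $b=1$ and

$$\|\phi\|\le C'(G+d+\tilde d)\,Y$$

for some constant $C'$. Since $y\to0$ at $-\infty$, iterating that lemma gives

$$Y(t)\le\frac{C'}m\,Y(t)\int_{-\infty}^t(G+d+\tilde d).$$

Thus $Y(t)=0$ for sufficiently negative $t$. Forward uniqueness completes the proof.

(b) Solve forward from a constant history on $[-k-1,-k]$, and add a constant to make $\theta(0)=0$. By Proposition 6, $\omega\le D$ on $[-k+T_*(0),0]$. A subsequence therefore converges to a solution with $\omega\le D$, which is tame by Theorem 9.

Now let $y$ be the difference of two tame solutions. By the mean value theorem, $y$ satisfies the equation of Lemma 3 with $\phi=0$ and with $b$ positive and bounded. Its oscillation over unit intervals is bounded on $(-\infty,0]$ and contracts by a fixed factor in each unit of time. So that oscillation is zero. ∎

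The uniqueness statements hold on every past half-line. Consequently, two force laws that agree up to a given time produce the same acceleration up to that time, with the same $u_-$ in case (a). This is the causality property asked for in Section 4.2 of (Parrott, 2002).

## 5 The slowest past runaway

We now show that the constants in Proposition 6 and Theorem 9 are exact. It is enough to consider force-free motion along a line, since such motions exist in every dimension.

Write $A=\theta'$ and $x(\tau)=\theta(\tau-1)-\theta(\tau)$. We use only solutions that are $C^1$ on the initial interval as well. They satisfy

$$mA=\sinh x,\qquad x'=A(\tau-1)-A(\tau),\qquad mA'=\cosh x\;(A(\tau-1)-A(\tau)).\tag{14}$$

For every constant $c$, both $y=\theta-c$ and $y=A-c$ satisfy an equation

$$my'=b(\tau)\,(y(\tau-1)-y(\tau)),\qquad b>0\text{ continuous}.\tag{15}$$

By Lemma 3, a bound for $|\theta|$ or $|A|$ on one unit interval persists at all later times.

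The following lemma is a special case of the sign-change principle of (Mallet-Paret and Sell, 1996). We include its short proof.

**Lemma 11.** *Let $y$ be continuous on $[-1,\infty)$ and solve (15) for $\tau\ge0$. If $y$ changes sign at most twice on $[-1,0]$, then the same holds on every later unit interval.*

**Proof.** It suffices to treat $[t-1,t]$ with $0<t\le1$. Suppose $y$ alternates in sign at four points $s_0<\dots<s_3$ of this interval. The derivative of $z=y\exp(\frac1m\int_0^\tau b)$ has the sign of $y(\tau-1)$.

Replace each positive $s_i$ as follows. If $y$ has no zero in $[0,s_i]$, replace $s_i$ by $0$. Otherwise, apply the mean value theorem to $z$ between the last such zero and $s_i$. This gives a point $s_i'$ at which $y(s_i'-1)$ has the sign of $y(s_i)$. Replace $s_i$ by $s_i'-1$, which is less than $t-1$.

The resulting points lie in $[-1,0]$, and their order is a cyclic permutation of the original order. Since four is even, the signs still alternate. This contradicts the hypothesis. ∎

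Call a solution *simple* if, for every $c$, both $\theta-c$ and $A-c$ change sign at most twice on each unit interval. On such an interval $J$, the function $\theta$ takes almost every value at most twice, by Sard's theorem. Hence

$$\int_J|A|\le4\max_J|\theta|.\tag{16}$$

The next lemma says that a steep slope must have come from a high peak. Its proof adapts the idea of backward characteristics for conservation laws (Dafermos, 1977).

**Lemma 12.** *Let $k\ge1$ be an integer, let $A(t_0)>0$, and put $\delta=k/A(t_0)$. Suppose (14) holds on $[t_0-k-\delta,t_0]$. Then there is a $\sigma\in[t_0-k-\delta,\,t_0-k]$ with*

$$\theta(\sigma)\ge\theta(t_0)+k\,(x(t_0)-1).$$

**Proof.** For $k=1$, take $\sigma=t_0-1$. For $k\ge2$, move left from $t_0$ for as long as

$$kA(\tau-1)<(k-1)A(\tau).$$

On this stretch, (14) shows that $A$ increases as we move left, so it remains positive. Since $\cosh x>mA$, we also have

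$$A'<-A^2/k,\qquad (k/A)'>1,\qquad (\theta+kx)'=kA(\tau-1)-(k-1)A(\tau)<0.$$

Because $k/A$ is positive, the stretch must end at some $t\in(t_0-\delta,t_0]$. At that point,

$$A(t-1)\ge\frac{k-1}kA(t),\qquad \theta(t)+kx(t)\ge\theta(t_0)+kx(t_0),$$

and

$$\frac{k-1}{A(t-1)}\le\frac k{A(t)}\le\delta-(t_0-t).$$

The function $\log\sinh$ has derivative at least 1. Therefore

$$x(t-1)\ge x(t)-\log\frac k{k-1}\ge x(t)-\frac1{k-1}.$$

Apply the induction hypothesis at $t-1$ with $k-1$. It gives a point $\sigma$ in the required interval with

$$\theta(\sigma)\ge\theta(t)+x(t)+(k-1)(x(t-1)-1)\ge\theta(t)+kx(t)-k.\qquad∎$$

For simple solutions, a crude bound on the acceleration now improves itself.

**Lemma 13.** *For each $\varepsilon\in(0,1)$ there is an integer $M\ge2$ such that the following holds for all sufficiently large integers $T$. Let $\theta$ be a simple solution on $[-MT,\infty)$ with*

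$$|\theta|\le1\text{ on }[0,\infty),\qquad |A|\le T^3\text{ on }[-MT,\infty).$$

*Then $|A|\le T^{1+\varepsilon}$ on $[-T,\infty)$.*

**Proof.** Fix an integer $K\ge168/\varepsilon$. Put $M=K^2+1$ and $\ell=\log T$. Below, $j$ and $j'$ are integers in $[T,K^2T]$, and $\rho$ is one of $\varepsilon$, $\varepsilon/6$, $\varepsilon/36$. How large $T$ must be depends only on $m$ and $\varepsilon$.

For $t\ge-j-2$,

$$\theta(t)=\theta(t+j+2)+\sum_{i=1}^{j+2}x(t+i),\qquad|\theta(t+j+2)|\le1.\tag{17}$$

Since $|x|\le\log(1+2mT^3)\le4\ell$, this gives

$$|\theta|\le5j\ell\quad\text{on }[-j-2,\infty).\tag{18}$$

Steps 1 and 2 below apply to $-\theta$ as well as to $\theta$.

*Step 1: a high peak has steep sides.* Suppose $\sigma\ge-j-1$ and $\theta(\sigma)\ge(1+3\rho)j\ell$. We claim that

- $A\ge T^{1+\rho}$ somewhere in $[\sigma-T^{-\rho},\sigma]$, and
- $A\le-T^{1+\rho}$ somewhere in $[\sigma,\sigma+T^{-\rho}]$.

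We have $e^{|x|}\le1+2m|A|$. By (16) and (18), the integral of $e^{|x|}$ over any unit interval in $[-j-2,\infty)$ is at most $1+40mj\ell\le T\ell^2$.

Let $I$ be either of the two intervals in the claim. By Jensen's inequality, the mean of $|x|$ over each translate $I+i$, $i\ge1$, is at most $\log(T^{1+\rho}\ell^2)$. By (17), the mean of $|\theta|$ over $I$ is therefore at most

$$1+(j+2)\log(T^{1+\rho}\ell^2)\le(1+2\rho)j\ell.$$

So $\theta$ falls at least $\rho j\ell$ below $\theta(\sigma)$ somewhere in $I$. The mean value theorem proves the claim.

*Step 2: a steep side comes from an earlier high peak.* Suppose $\rho\ge\varepsilon/6$, $j'\ge Kj$, $t\ge-j-2$, and $A(t)\ge T^{1+\rho}$. We claim that

$$\theta(\sigma)\ge(1+\rho/2)\,j'\ell$$

at some $\sigma$ within $K^2T^{-\rho}$ of $t-(j'-j)$.

Indeed, $x(t)-1\ge(1+\frac34\rho)\ell$. Lemma 12 with $k=j'-j$, together with (18), gives

$$\theta(\sigma)\ge-5j\ell+(j'-j)(1+\tfrac34\rho)\ell\ge(1+\tfrac34\rho)j'\ell-7j\ell.$$

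This suffices because $7/K\le\rho/4$.

*Step 3: a contradiction.* Suppose the conclusion fails. By symmetry, we may assume $A(t_0)\ge T^{1+\varepsilon}$ for some $t_0\ge-T$. Put

$$t_1=t_0-(K-1)T,\qquad t_2=t_0-(K^2-1)T.$$

Below, "near" means within a distance that tends to zero as $T\to\infty$.

Step 2, with $j=T$ and $j'=KT$, gives a point near $t_1$ where $\theta\ge(1+\varepsilon/2)KT\ell$. Step 1, with $\rho=\varepsilon/6$, then gives a point near $t_1$ where $A\le-T^{1+\varepsilon/6}$.

Apply Step 2 with $j'=K^2T$ twice: to $\theta$ at $t_0$ with $j=T$, and to $-\theta$ at the point just found with $j=KT$. We obtain points $\sigma_+$ and $\sigma_-$, both near $t_2$, such that

$$\pm\theta(\sigma_\pm)\ge(1+\varepsilon/12)\,K^2T\ell.$$

Replacing $\theta$ by $-\theta$ if necessary, assume $\sigma_+<\sigma_-$. Take $\rho=\varepsilon/36$. Reading from left to right, we find four points:

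1. a point just left of $\sigma_+$ with $A\ge T^{1+\rho}$, by Step 1;
2. a point between $\sigma_+$ and $\sigma_-$ with $A<0$;
3. a point just right of $\sigma_-$ with $A\ge T^{1+\rho}$, by Step 1 for $-\theta$;
4. a point of $[t_2+\frac14,t_2+\frac12]$ with $|A|\le40K^2T\ell$, by (18) and the mean value theorem.

Thus $A-\frac12T^{1+\rho}$ changes sign three times within a unit interval. This contradicts simplicity. ∎

**Theorem 14.** *For every $m>0$, equation (13) with $E=0$ has a nonconstant solution on the whole real line such that*

$$|A(\tau)|\le|\tau|^{1+o(1)}\quad(\tau\to-\infty),\qquad\lim_{T\to\infty}\frac{\max_{[-T,0]}|\theta|}{T\log T}=1.$$

**Proof.** For large $R$, solve forward from $\theta(\tau)=R\cos2\pi\tau$ on $[-1,0]$. Both one-sided derivatives at $0$ vanish, so the solution is $C^1$. It is simple by Lemma 11, and $|A|\le2\pi R$ everywhere.

We have $\omega(0)=2R$, while $\omega\to0$ by Theorem 7. Choose $T_R$ with $\omega(T_R)=1$. Each point of $[-1,0]$ is carried into $[T_R-1,T_R]$ by at most $T_R+1$ unit steps. Each step changes $\theta$ by at most $\sinh^{-1}(2\pi mR)$. Hence

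$$2R\le1+2(T_R+1)\sinh^{-1}(2\pi mR).$$

In particular, $T_R\to\infty$, and $2\pi R\le T_R^2$ for large $R$.

Put $\theta_R(\tau)=\theta(\tau+T_R)-\theta(T_R)$. This is a simple solution on $[-T_R,\infty)$. It has oscillation 1 on $[-1,0]$, and $|\theta_R|\le1$ on $[-1,\infty)$.

Fix $\varepsilon\in(0,1)$. Take $M$ from Lemma 13, and choose $T_0\ge M^4$ so that the lemma applies for $T\ge T_0$. We claim that

$$|\theta_R'|\le T^{1+\varepsilon}\text{ on }[-T,\infty)\qquad\text{for all integers }T\in[T_0,T_R/M].\tag{19}$$

We argue by downward induction on $T$. It suffices to check the bound $|\theta_R'|\le T^3$ on $[-MT,\infty)$ required by Lemma 13.

If $MT>T_R/M$, then $|\theta_R'|\le T_R^2\le M^4T^2\le T^3$. Otherwise, (19) for $MT$ gives $|\theta_R'|\le(MT)^2\le T^3$. This proves the claim.

By (19) and the Arzelà–Ascoli theorem, $\theta_R$ converges locally uniformly along some sequence $R\to\infty$. The equation shows that the derivatives converge too. The limit $\theta$ is a solution on the whole line. It is nonconstant, because its oscillation on $[-1,0]$ is 1.

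The limit inherits (19) for every $\varepsilon$, so $|A(\tau)|\le|\tau|^{1+o(1)}$. Therefore $|x(\tau)|\le(1+o(1))\log|\tau|$, and summing over unit steps gives

$$\max_{[-T,0]}|\theta|\le(1+o(1))\,T\log T.$$

A tame force-free solution is constant, so $\theta$ is not tame. Theorem 9 supplies the matching lower bound. ∎

The transient time in Theorem 7 is also exact. Suppose (10) held for $F=0$ with $T_*(R)\le(1-\varepsilon)R/\log R$ along some sequence $R\to\infty$. For the solution of Theorem 14, choose $T$ with $\max_{[-T-1,0]}|\theta|=R$. Then $T\sim R/\log R$. Applying (10) from time $-T$ and letting $R\to\infty$ would give $A\equiv0$, a contradiction.

## 6 Summary and assessment

For the DD equation with $m>0$, we have shown the following.

1. **There are no future runaways in any dimension.** The acceleration is bounded, tends to zero, or lies in $L^q$ exactly when the force does. The case $n=3$ of Corollary 8(d) settles the problem left open in (Parrott, 2002, 2005).

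2. **Initial data are forgotten after a transient of known length.** For initial rapidity at most $R$, the universal estimate (10) holds after $(1+o(1))R/\log R$ delays. The constant 1 cannot be lowered.

3. **Past behavior obeys a sharp dichotomy.** A solution either satisfies the causal bound (12), or its rapidity grows into the past at least like $T\log T$. The constant 1 cannot be raised.

4. **Tameness gives a causal selection rule.** In any dimension, under the integrability hypotheses of Proposition 10(a), there is one tame solution for each incoming velocity. In one dimension, every force of finite size determines a unique tame acceleration.

5. **The answer about special solutions depends on the variable used.** Appendix 1 of (Parrott, 2002) calls a solution $\lambda$ special if $\|\lambda(\tau)\|=O(e^{|\tau|})$. It conjectures that special solutions are bounded when the force has compact support.

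   If $\lambda$ is the spatial part of $u$, this is true in every dimension. Such a solution has $\Theta(T)=O(T)$, so it is constant in the far past by Theorem 9, and it converges in the future by Corollary 8.

   If $\lambda$ is the rapidity in (13), it is false. The solution of Theorem 14 is special and unbounded. It also agrees with a constant solution at $\tau=0$, so the Ryabov–Driver uniqueness theorem does not extend to (13), for any $m>0$.

Some limitations remain. Our hypotheses concern the force felt along the worldline, so for a given external field one must still bound that force. We have not proved uniqueness of tame solutions for nonintegrable forces when $n\ge2$, nor optimized $C$ and $\nu$. Postacceleration still occurs, although it decays exponentially. Finally, these results concern (1) itself and do not measure how well it approximates the Maxwell–Lorentz dynamics of a charged sphere.
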